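\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\fr}{\mathrm{fr}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{Normality of Tropical Cluster Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
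\subjclass[2020]{Primary 13F60; Secondary 05E10, 17B37, 17B63}
\keywords{Cluster algebra, Crystal, Normal crystal, Poisson valuation, Theta function}

\begin{abstract}
Fei attached an upper seminormal crystal to a set of reachable frozen vertices of a Jacobi-finite ice quiver with potential. We prove that each connected component with a highest element embeds in the Kac--Moody crystal $\B(\infty)$, and that in finite type every component has one. In particular, Fei's $\tau$-exact crystals are normal whether or not a generic basis exists. These results follow from a theorem on the tensor product of $\B(\infty)$ with the set of all tropical points. It holds for every skew-symmetrizable exchange matrix, with no assumption on rank, potentials, bases, reddening sequences or joint local nilpotence. The proof uses a crystal of Poisson valuations. We also obtain a Weyl group action on all tropical points, and show that the labels of the regular formal theta functions always form a crystal of this kind.
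\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Motivations}
The axioms of an abstract crystal are weak, and most of their solutions are unrelated to quantum groups. The combinatorial rules of representation theory apply to a crystal only after it has been recognized as a part of Kashiwara's $\B(\infty)$, or as a union of highest weight crystals $\B(\Lambda)$ \cite{K1}.

Fei \cite{F} starts from a Jacobi-finite ice quiver with potential and a set $I$ of reachable frozen vertices. His main theorem gives an upper seminormal crystal on the $\mu$-supported tropical points, with a symmetric Cartan matrix \cite[Theorem~5.15]{F}. For $\tau$-exact pairs this crystal is seminormal. It is then normal provided that the generic characters form a basis of the upper cluster algebra \cite[Theorem~5.18 and Corollary~8.13]{F}.

There is a sequel, which we know through the account in \cite[Introduction]{FL}. In it Fei constructed boundary derivations for skew-symmetrizable seeds and proved their Serre relations. He also showed that the theta basis is perfect for them when a reddening sequence exists. Under the same assumption, Fei and Liu \cite{FL} quantized these derivations and decided when their action extends to an integrable one. They also decided when the resulting module embeds in copies of the restricted dual of $U_q^-$, with the regular triangular basis vectors going to upper global basis vectors. This happens exactly when two conditions hold: the raising operators are jointly locally nilpotent, and the submodule generated by the product of the chosen frozen variables meets the torus of the unchosen ones.

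These results identify the crystal by identifying a module. A perfect basis in the sense of \cite{BK2} is not enough for this purpose. For instance, take the $U(\mathfrak n_+)$-module with basis $v,e_1v,e_2v$, on which all products of two generators vanish. This basis is perfect, but its crystal is connected and has two highest elements. We are thus led to three questions.
\begin{enumerate}
\item Is the upper seminormal crystal always built from pieces of $\B(\infty)$?
\item Does normality depend on the existence of a basis?
\item Is any condition on the mutable part of the exchange matrix needed?
\end{enumerate}
We answer the first question positively for all components with a highest element, which is a necessary restriction. The answer to the other two is no.

\subsection{Tropical Crystal Operators}
Let $V=V_\mu\sqcup V_\fr$ be a finite set of mutable and frozen vertices. Let $B=(b_{vw})$ be an integer $V\times V$ matrix with $d_vb_{vw}=-d_wb_{wv}$ for some positive integers $d_v$. Every skew-symmetrizable extended exchange matrix can be completed to such a matrix. Mutations at mutable vertices give a matrix $B(t)$ for each seed $t$ of the mutation tree.

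A \emph{tropical point} is a family $g=(g(t))_t$ of vectors in $\Z^V$ which changes under mutation at $k$ by
\begin{equation}\label{eq:trop}
g'_k=-g_k,\qquad g'_v=g_v+[-b_{vk}]_+g_k+b_{vk}[g_k]_+\quad(v\ne k).
\end{equation}
Let $\M$ be the set of all tropical points. A seed is \emph{optimized} for a frozen vertex $i$ if $b_{iu}\le0$ for all $u\in V_\mu$. We call $i$ \emph{reachable} if such a seed exists. Throughout, $I$ is a set of reachable frozen vertices and $t_i$ is a seed optimized for $i\in I$.

\begin{definition}[cf.\ \cite{F,FL}]\label{D:ops}
Put $\xi_i=-e_i+\sum_{u\in V_\mu}b_{ui}(t_i)e_u$. For $g\in\M$ and $i,j\in I$, define
$$\rho_i(g)=g_i(t_i),\qquad (r_ig)(t_i)=g(t_i)+\xi_i,\qquad l_i=r_i^{-1},\qquad c_{ij}=2\delta_{ij}+b_{ij}(t_j)-b_{ij}(t_i).$$
A subset $\B\subseteq\M$ is \emph{closed} if, for all $g\in\B$ and $i\in I$, we have $\rho_i(g)\ge0$, and $r_ig\in\B$ whenever $\rho_i(g)>0$.
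\end{definition}

These data do not depend on the seeds $t_i$, and $C=(c_{ij})$ is a symmetrizable generalized Cartan matrix (Lemma~\ref{L:indep}). A closed subset becomes an upper seminormal crystal when all outputs outside it are replaced by $0$. The crystal of \cite[Theorem~5.15]{F} is a closed subset (Section~\ref{ss:QP}).

\subsection{Normality}
Our main result concerns the whole of $\M$. The crystals $\B(\infty)$ and $\B(\Lambda)$ below are of type $C$.

\begin{theorem}[Theorems~\ref{T:component} and~\ref{T:finite}]\label{intro:main}
Let $B$ be any skew-symmetrizable matrix, $I$ any set of reachable frozen vertices, and $\Lambda$ any integral weight. Every connected component of
$$\B(\infty)\otimes T_\Lambda\otimes\M$$
that contains a highest element is isomorphic to $\B(\infty)$. If $C$ is of finite type, every component contains a highest element.
\end{theorem}

The theorem also applies to each subset of $I$, so it describes all restrictions of the crystal.

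\begin{corollary}[Corollary~\ref{C:closed}]\label{intro:closed}
Let $\B\subseteq\M$ be closed.
\begin{enumerate}
\item A component of $\B$ has at most one highest element. If it has one, it is isomorphic to a subset of $\B(\infty)$ stable under raising. In finite type this holds for every component.
\item Suppose that $\B$ is seminormal for some weight map, and let $\Lambda$ be dominant. The component of a highest element of weight $\Lambda'$ in $\B(\Lambda)\otimes\B$ is isomorphic to $\B(\Lambda')$. Moreover, $\B$ is normal.
\end{enumerate}
In particular, the $\tau$-exact crystals of \cite[Theorem~5.18]{F} are always normal.
\end{corollary}

Part (1) needs neither a reddening sequence nor either of the two conditions of \cite{FL}. So the crystal embeds even in cases where the based module does not. Part (2) removes the basis hypothesis from \cite[Corollary~8.13]{F}. The Weyl group action of \cite[Corollary~8.15]{F} needs neither a basis nor $\tau$-exactness.

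\begin{corollary}[Corollary~\ref{C:Weyl}]
For any weight map on $\M$, the maps $s_i(g)=l_i^{\wt_i(g)}g$ define an action of the Weyl group of $C$ on $\M$.
\end{corollary}

Here is the idea of the proof. The functions $\rho_i$ are tropicalizations of functions on the dual cluster variety, and these satisfy Poisson--Serre relations. Each tropical point therefore gives a valuation on a Poisson algebra that depends only on $C$. Such valuations form a crystal, in which convolution obeys the tensor product rule. The trivial valuation absorbs every nonpositive valuation under convolution, and this is what allows the comparison with $\B(\infty)$.

Several ingredients have precedents. Quantum Serre relations for the potentials on moduli spaces of local systems are due to Goncharov and Shen \cite{GS}. Our convolution rule is a valuative version of the product of geometric crystals of Berenstein and Kazhdan \cite{BK1}. Valuations bounded on Poisson brackets appear in \cite{MS,HTWZ}. Lemma~\ref{L:vacuum} uses iterated Kashiwara embeddings as in \cite{K2,NZ}.

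\subsection{Regular Theta Functions}
For a general exchange matrix, the formal theta functions of \cite{GHKK} provide a substitute for the $\mu$-supported points. Call $g\in\M$ \emph{regular} if no frozen variable has a negative exponent in the possibly infinite series $\vartheta_g$.

\begin{theorem}[Theorem~\ref{T:theta}]
For every skew-symmetrizable $B$, the regular tropical points form a closed subset. Hence Corollary~\ref{intro:closed} applies to them.
\end{theorem}

The only hypothesis of \cite[Theorem~5.15]{F} that we keep is the reachability of the vertices in $I$, which enters the definition of the operators. We do not treat frozen vertices that are rigid but not reachable.

\subsection{Organization}
Section~\ref{S:boundary} proves the Poisson--Serre relations. Section~\ref{S:val} constructs the crystal of Poisson valuations, and Section~\ref{S:normal} deduces the normality results. Section~\ref{S:theta} treats theta functions; it is not used in the earlier sections. Section~\ref{S:ex} gives examples.

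\subsection{Notations and Conventions}
As in \cite{F}, we write $r_i,l_i,\rho_i,\lambda_i$ for Kashiwara's $\tilde e_i,\tilde f_i,\varepsilon_i,\varphi_i$. The pairing of a weight with the $i$-th coroot is $\wt_i$, so $\wt_j(\alpha_i)=c_{ji}$ and $\lambda_i=\rho_i+\wt_i$. The root lattice is $Q=\bigoplus_i\Z\alpha_i$.

We do not require $\M$ to carry weights. An isomorphism is a bijection that commutes with all $r_i,l_i$ and preserves all $\rho_i$. A \emph{weight map} is a family of integer-valued functions with $\wt_j(r_ig)=\wt_j(g)+c_{ji}$. An element of an upper seminormal crystal is \emph{highest} if all $\rho_i$ vanish on it. The unique highest element of $\B(\infty)$ is $u_\infty$. A seminormal crystal is \emph{normal} if its restriction to each finite-type subset of $I$ is a disjoint union of highest weight crystals.

The crystal $T_\Lambda=\{t_\Lambda\}$ has weight $\Lambda$ and all $\rho_i=-\infty$. The elementary crystal $\B_i=\{b_i(n):n\in\Z\}$ has $\wt b_i(n)=n\alpha_i$, $\rho_i(b_i(n))=-n$, and $\rho_j=-\infty$ for $j\ne i$. Tensor products follow Kashiwara's rule
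\begin{equation}\label{eq:tensor}
\rho_i(x_1\otimes\dots\otimes x_n)=\max_k\Bigl(\rho_i(x_k)-\sum_{m<k}\wt_i(x_m)\Bigr).
\end{equation}
The operator $r_i$ acts on the leftmost factor attaining the maximum, and $l_i$ acts on the rightmost one. The weight of the last factor is not used.

\section{The Boundary Functions}\label{S:boundary}

\subsection{Dual Coordinates}
Let $K$ be a rational function field over $\C$ with coordinates $(z_v(t))_{v\in V}$ for each seed, related by
\begin{equation}\label{eq:Y}
z'_k=z_k^{-1},\qquad z'_v=z_v\,z_k^{[-b_{vk}]_+}(1+z_k)^{b_{vk}}\quad(v\ne k).
\end{equation}
This is the $Y$-pattern of $-B^{\mathsf T}$ \cite{FZ}. For frozen $j$, the derivation $N_j=z_j\,\partial/\partial z_j$ is the same in all seeds. So is the Poisson bracket $\{z_v,z_w\}_0=d_w^{-1}b_{vw}z_vz_w$ \cite{FG}.

For $g\in\M$ and a seed $t$, put $\deg_g\sum_na_nz^n=\max_{a_n\ne0}\langle n,g(t)\rangle$, and extend $\deg_g$ to quotients. This does not depend on $t$. Indeed, \eqref{eq:Y} preserves the field $\C(z_k)$ with its degree function. It multiplies each other coordinate by an element of this field, whose degree is the correction in \eqref{eq:trop}.

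The \emph{boundary function} of $i\in I$ is $W_i=z_i(t_i)$. Thus $\rho_i(g)=\deg_gW_i$.

\begin{lemma}\label{L:W}
In every seed we have $W_i=z_i\Phi$, where $\Phi$ is a polynomial in the mutable coordinates with nonnegative coefficients and constant term $1$.
\end{lemma}
\begin{proof}
The separation formula \cite[Proposition~3.13]{FZ} gives $W_i=z^c\prod_{u\in V_\mu}\Phi_u^{-b_{iu}(t_i)}$. Here $c$ is a $c$-vector with frozen part $e_i$, and the $\Phi_u$ are $F$-polynomials in the mutable coordinates. The exponents $-b_{iu}(t_i)$ are nonnegative. By sign coherence and positivity \cite[Corollary~5.5 and Theorem~4.10]{GHKK}, we have $c\ge0$ and the $\Phi_u$ have nonnegative coefficients.

The constant term is $1$ at $t_i$. Suppose that it is $1$ at $t$, mutate at $k$, and put $b=b_{ik}(t)$. The terms of $W_i$ involving no mutable coordinate other than the $k$-th sum to $z_i\phi(z_k)=z_i'\phi'(z_k^{-1})$, where $\phi,\phi'$ are polynomials and $\phi(0)=1$. If $b\ge0$, then $\phi(z_k)=(1+z_k)^b\phi'(z_k^{-1})$, and comparing lowest powers gives $\phi'=1$. If $b\le0$, then $\phi'(z_k^{-1})=(1+z_k^{-1})^{-b}\phi(z_k)$, and comparing highest powers gives $\phi=1$. In both cases $\phi'(0)=1$.
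\end{proof}

Define a derivation of $K$ by $\partial_iz^n=-\langle n,\xi_i\rangle z^n$ in the seed $t_i$. Then $\partial_iW_i=W_i$. Since $d_ib_{iv}/d_v=-b_{vi}$, we have
\begin{equation}\label{eq:partial0}
\partial_i=d_iW_i^{-1}\{W_i,-\}_0+N_i+\sum_{j\in V_\fr}b_{ji}(t_i)N_j.
\end{equation}

\begin{lemma}\label{L:indep}
The data of Definition~\ref{D:ops} are independent of the optimized seeds. Moreover,
$$\rho_i(g)=\max_tg_i(t),\qquad -c_{ij}=\max_tb_{ij}(t)-\min_tb_{ij}(t)\quad(i\ne j),$$
and $C$ is a generalized Cartan matrix with $d_ic_{ij}=d_jc_{ji}$.
\end{lemma}
\begin{proof}
The constant term in Lemma~\ref{L:W} gives $\rho_i(g)\ge g_i(t)$, with equality at $t_i$. Each frozen column of $B(t)$ obeys \eqref{eq:trop}. Hence $b_{ij}(t_i)=\max_tb_{ij}(t)$ for all frozen $j$. By skew-symmetrizability, $b_{ij}(t_j)=\min_tb_{ij}(t)$ for $j\in I$. This proves the assertions on $\rho_i$ and $C$.

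By Lemma~\ref{L:W}, two choices of $t_i$ give functions $W_i$ that bound each other at all positive real points. So $W_i$ is independent of the choice, and by \eqref{eq:partial0} so is $\partial_i$. Finally, $K$ is generated by $W_i$ over $\ker\partial_i$. For $f_m\in\ker\partial_i$ we have
$$\deg_{r_ig}\sum_mf_mW_i^m=\max_m\bigl(\deg_gf_m+m(\rho_i(g)-1)\bigr),$$
which determines $r_ig$.
\end{proof}

\subsection{The Serre Relations}
We modify the bracket so that the Cartan matrix appears in \eqref{eq:partial0}. For $i,j\in I$, put
$$\theta_{ij}=\frac{b_{ji}(t_i)+b_{ji}(t_j)}{2d_i},\qquad \{f,f'\}=\{f,f'\}_0+\sum_{i,j\in I}\theta_{ij}N_i(f)N_j(f'),\qquad H_i=\sum_{j\in I}c_{ji}N_j.$$
The matrix $\theta$ is skew-symmetric, so the new bracket is log-canonical in every seed. Let $K_I\subseteq K$ be the subfield generated by the $z_v$ with $v\in V_\mu\cup I$. On $K_I$, formula \eqref{eq:partial0} becomes
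\begin{equation}\label{eq:partial}
\partial_i=\tfrac12H_i+d_iW_i^{-1}\{W_i,-\}.
\end{equation}

\begin{proposition}\label{P:Serre}
For distinct $i,j\in I$, we have $(W_i\partial_i)^{1-c_{ji}}W_j=0$.
\end{proposition}
\begin{proof}
Expand $W_j$ in the seed $t_i$, and write $W_j=\sum_mW_{j,m}$ with $\partial_iW_{j,m}=mW_{j,m}$. The mutable entries of $\xi_i$ are nonnegative. So by Lemma~\ref{L:W} only $m\le0$ occurs, and each $W_{j,m}$ has nonnegative coefficients. Thus $\partial_i\log W_j\le0$ at positive real points. The same holds with $i$ and $j$ exchanged. By \eqref{eq:partial} and the skew-symmetry of the bracket,
$$d_i^{-1}\partial_i\log W_j+d_j^{-1}\partial_j\log W_i=\frac{c_{ji}}{2d_i}+\frac{c_{ij}}{2d_j}=\frac{c_{ji}}{d_i}.$$
Hence $\partial_i\log W_j\ge c_{ji}$ at positive real points. Along the flow of $\partial_i$ this reads
$$\sum_mms^mW_{j,m}\ge c_{ji}\sum_ms^mW_{j,m}\qquad(s>0).$$
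Letting $s\to0$ shows that only $m\ge c_{ji}$ occurs. The claim now follows from the identity
\begin{equation}\label{eq:power}
(w\partial)^n=w^n\,\partial(\partial+1)\cdots(\partial+n-1),
\end{equation}
which holds for any derivation $\partial$ with $\partial w=w$.
\end{proof}

\subsection{Comparison with Quivers with Potentials}\label{ss:QP}
In the setting of \cite[Theorem~5.15]{F}, take $B=B(\Delta)$, $d_v=1$ and $g=-\delta$. A seed where the boundary representation $E_i$ is simple is optimized for $i$. In such a seed, Fei's string length on $\trop(\Delta,\mathcal S)$ is $-\delta(i)$. When it is positive, his raising operator adds $-\xi_i$ to $\delta$ \cite[Lemma~5.4 and the proof of Lemma~6.2]{F}. By \cite[Lemmas~4.18 and~4.19]{F} we have $b_{ij}(t_i)=\mathrm e(E_i,E_j)$, so his Cartan matrix is $C$. Therefore $\trop(\Delta,\mathcal S)$ is a closed subset of $\M$, and its crystal structure is the induced one. An integral compatible adapted grading is a weight map on $\M$.

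\section{The Crystal of Poisson Valuations}\label{S:val}

\subsection{The Poisson--Serre Algebra}
Grade the free Poisson algebra over $\C$ on generators $w_i$, $i\in I$, by $\Z_{\ge0}^I$. If $f$ has degree $n$ and $f'$ is homogeneous, put
$$\chi_i(f)=\sum_jc_{ji}n_j,\qquad (f,f')=\sum_id_i^{-1}n_i\chi_i(f').$$
This pairing of degrees is symmetric. Define derivations by $H_if=\chi_i(f)f$ and
\begin{equation}\label{eq:F}
F_i=\tfrac12w_iH_i+d_i\{w_i,-\}.
\end{equation}

\begin{definition}
The algebra $P$ is the quotient of the free Poisson algebra by the Poisson ideal generated by the elements $F_i^{1-c_{ji}}w_j$, $i\ne j$.
\end{definition}

Give $P\otimes P$ the total grading. Give it the bracket that extends those of the factors and satisfies $\{f\otimes1,1\otimes f'\}=\frac12(f,f')f\otimes f'$. The Jacobi identity holds because the added term is built from commuting Poisson derivations.

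\begin{lemma}\label{L:Hopf}
There is a graded Poisson homomorphism $\Delta:P\to P\otimes P$ with $\Delta w_i=w_i\otimes1+1\otimes w_i$. It intertwines $F_i$ with
\begin{equation}\label{eq:coF}
\mathbf F_i=F_i\otimes1+w_i\otimes H_i+1\otimes F_i.
\end{equation}
Moreover, $P$ is a domain.
\end{lemma}
\begin{proof}
Substitute $w_i\otimes1+1\otimes w_i$ for $w_i$ in \eqref{eq:F}. Since $d_i(w_i,f)=\chi_i(f)$, the result is $\mathbf F_i$. We must check the relations for $j\ne i$. Put $a=-c_{ji}$. Clearly $\mathbf F_i^{a+1}(w_j\otimes1)=0$. Using $F_iw_i=w_i^2$ and $\chi_i(F_i^kw_j)=2k-a$, induction on $n$ gives
$$\mathbf F_i^n(1\otimes w_j)=\sum_{k=0}^n\binom nk\Bigl(\prod_{s=k}^{n-1}(s-a)\Bigr)w_i^{n-k}\otimes F_i^kw_j.$$
For $n=a+1$ every term vanishes, so $\Delta$ exists.

Killing the positive degrees in either factor is a Poisson map $P\otimes P\to P$ that is left inverse to $\Delta$. Thus $P$ is a connected graded commutative algebra with finite-dimensional components and a counital comultiplication. After doubling the degrees, Hopf's theorem \cite[Theorem~3C.4]{H} says that such an algebra over $\C$ is a polynomial ring.
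\end{proof}

On $P_i=P[w_i^{-1}]$ put $\partial_i=w_i^{-1}F_i$. This is a degree-preserving derivation of both the product and the bracket, and $\partial_iw_i=w_i$. By \eqref{eq:power}, each $w_j$ with $j\ne i$ is a sum of eigenvectors with eigenvalues in $\{c_{ji},\dots,0\}$. Hence $\partial_i$ is diagonalizable on $P_i$ with integer eigenvalues. We write $f=\sum_mf_m$ for the eigendecomposition. Then
$$P_i=P_i^0[w_i^{\pm1}],\qquad P_i^0=\ker\partial_i.$$

\subsection{Raising and Lowering Operators}
By a \emph{valuation} we mean a map $\nu$ to $\Z\cup\{-\infty\}$ such that $\nu(0)=-\infty$, $\nu(\C^\times)=0$, and
$$\nu(ff')=\nu(f)+\nu(f'),\qquad\nu(f+f')\le\max(\nu(f),\nu(f')).$$
Nonzero elements may have value $-\infty$. A valuation is \emph{homogeneous} for a grading if its value on any element is the maximum of its values on the components.

\begin{definition}
A \emph{Poisson valuation} is a homogeneous valuation on $P$ with $\nu(\{f,f'\})\le\nu(f)+\nu(f')$. Let $\V$ be the set of Poisson valuations, and put $\rho_i(\nu)=\nu(w_i)$. Let $\V^\circ$ be the subset on which all $\rho_i$ are finite.
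\end{definition}

\begin{lemma}\label{L:raise}
Let $\nu\in\V$ with $\rho_i(\nu)$ finite, and extend $\nu$ to $P_i$. Then $\nu(f)=\max_m\nu(f_m)$. The formulas
$$(r_i\nu)(f)=\max_m(\nu(f_m)-m),\qquad(l_i\nu)(f)=\max_m(\nu(f_m)+m)$$
define mutually inverse operations on such valuations. Moreover, $r_i\nu$ is the unique element of $\V$ that has $\rho_i=\rho_i(\nu)-1$ and agrees with $\nu$ on $P_i^0$.
\end{lemma}
\begin{proof}
Homogeneity and the bracket inequality persist on $P_i$. By \eqref{eq:F} they give $\nu(\partial_if)\le\nu(f)$. Each $f_m$ is a polynomial in $\partial_i$ applied to $f$, so $\nu(f_m)\le\nu(f)$. This proves the first assertion.

To see that $r_i\nu$ is multiplicative, take the largest $m$ and $m'$ attaining the maxima for $f$ and $f'$. Then $f_mf'_{m'}$ is the unique term of greatest value in $(ff')_{m+m'}$. The other axioms hold because the eigenspaces of $\partial_i$ are compatible with the bracket and the grading. The same argument applies to $l_i\nu$. Uniqueness follows from the first assertion and $P_i=P_i^0[w_i^{\pm1}]$.
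\end{proof}

We use three kinds of Poisson valuations.
\begin{enumerate}
\item The \emph{trivial valuation} $\nu_0$ is zero on $P\setminus\{0\}$. It is a valuation because $P$ is a domain.
\item The quotient $P\to\C[w_i]$ kills the other generators. Giving $w_i$ the value $-n$ yields a valuation, which we identify with $b_i(n)$. This embeds $\B_i$ in $\V$.
\item By Proposition~\ref{P:Serre} and \eqref{eq:partial}, there is a Poisson map $P\to K_I$ with $w_i\mapsto W_i$. It intertwines the derivations $\partial_i$. Let $\nu_g$ be the pullback of $\deg_g$. It lies in $\V^\circ$ because the bracket is log-canonical. Computing in the seed $t_i$ gives
\begin{equation}\label{eq:moment}
\rho_i(\nu_g)=\rho_i(g),\qquad r_i\nu_g=\nu_{r_ig}.
\end{equation}
\end{enumerate}

\subsection{Convolution}
Every finite-dimensional subspace has a basis $(f_k)$ \emph{adapted} to $\nu$, meaning that $\nu(\sum a_kf_k)=\max_{a_k\ne0}\nu(f_k)$. For a graded subspace we may take it homogeneous. Given $\nu,\nu'\in\V$, let $\nu\otimes\nu'$ be the function defined by the tensor product of their filtrations. Products of adapted bases are adapted to it, and $f\otimes f'$ has value $\nu(f)+\nu'(f')$. It is a valuation, since its associated graded algebra is a tensor product of domains over $\C$. It is homogeneous and satisfies the bracket inequality, as one checks on products of homogeneous adapted bases. Hence
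$$\nu*\nu'=(\nu\otimes\nu')\circ\Delta\in\V,\qquad\rho_i(\nu*\nu')=\max(\rho_i(\nu),\rho_i(\nu')).$$

For $\beta=\sum\beta_i\alpha_i\in Q$, define $\nu[\beta]\in\V$ by $\nu[\beta](f)=\nu(f)-\sum_i\beta_i\chi_i(f)$ for homogeneous $f$. These shifts commute with the operators $r_i$, and $\rho_j(\nu[\beta])=\rho_j(\nu)-\wt_j(\beta)$.

\begin{proposition}\label{P:conv}
If $\rho_i(\nu)$ is finite, then
$$r_i(\nu*\nu')=\begin{cases}(r_i\nu)*\nu'[\alpha_i]&\text{if }\rho_i(\nu)\ge\rho_i(\nu'),\\ \nu*(r_i\nu')&\text{if }\rho_i(\nu)<\rho_i(\nu').\end{cases}$$
\end{proposition}
\begin{proof}
Put $w=w_i\otimes1$, $w'=1\otimes w_i$, $a=\rho_i(\nu)$ and $a'=\rho_i(\nu')$. Let $\sigma=\nu\otimes\nu'$, and let $\tilde\sigma$ be the tensor product valuation that defines the right side. The values of $\tilde\sigma$ on $(w,w')$ are $(a-1,a'-2)$ in the first case and $(a,a'-1)$ in the second. Thus $\tilde\sigma(w+w')=\sigma(w+w')-1$. By Lemma~\ref{L:raise}, it suffices to invert $w+w'$ and show that $\sigma=\tilde\sigma$ on the kernel of $\mathbf F_i$.

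Suppose that $a'=-\infty$. We may divide the second factor by the Poisson ideal generated by $w_i$. Then $\mathbf F_i=w(\partial_i\otimes1+1\otimes H_i)$. Both valuations are homogeneous for the joint eigenspaces of $\partial_i\otimes1$ and $1\otimes H_i$. On the eigenspace $(m,\chi)$ they differ by $m+\chi$. So they agree on the kernel.

Suppose that $a'$ is finite, and put $L=\C[w^{\pm1},w'^{\pm1},(w+w')^{-1}]$. Any element of the localization $P_i^0\otimes P_i^0\otimes L$ can be written as
$$\sum_k\phi_kA_k,\qquad \phi_k\in L,\quad A_k=(f_k\otimes f_k')\,w^{-\chi_i(f_k')}.$$
Here the $f_k\otimes f_k'$ are distinct products of members of homogeneous adapted bases of subspaces of $P_i^0$. These bases are adapted to the factors of both $\sigma$ and $\tilde\sigma$. By Lemma~\ref{L:raise}, both valuations are homogeneous in $w$ and $w'$. After clearing denominators, we see that each of them takes on the sum the maximum of its values on the terms.

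The definitions give $\sigma(A_k)=\tilde\sigma(A_k)$ in both cases, and \eqref{eq:coF} gives $\mathbf F_iA_k=0$. If $\mathbf F_i$ kills the sum, it therefore kills every $\phi_k$. Now $\mathbf F_iw=w^2$ and $\mathbf F_i(w+w')=(w+w')^2$. Hence the kernel of $\mathbf F_i$ in $\C(w,w')$ is $\C(\eta)$, where
$$\eta=\frac1w-\frac1{w+w'}=\frac{w'}{w(w+w')}.$$
The powers of $\eta$ have distinct total degrees in $w,w'$, so each valuation is determined on $\C(\eta)$ by its value on $\eta$. For both $\sigma$ and $\tilde\sigma$, this value is $a'-2a$ in the first case and $-a$ in the second.
\end{proof}

Make $\V^\circ\times Q$ a crystal by $\wt(\nu,\beta)=\beta$ and $r_i(\nu,\beta)=(r_i\nu,\beta+\alpha_i)$. By Proposition~\ref{P:conv} and \eqref{eq:tensor}, the map
\begin{equation}\label{eq:conv}
(\V^\circ\times Q)\otimes\V\longrightarrow\V^\circ,\qquad(\nu,\beta)\otimes\nu'\longmapsto\nu*\nu'[\beta]
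\end{equation}
preserves $\rho_i$ and commutes with $r_i$. It then also commutes with the inverse $l_i$.

\begin{lemma}\label{L:absorb}
If $\nu\in\V$ and $\rho_i(\nu)\le0$ for all $i$, then $\nu_0*\nu=\nu_0$.
\end{lemma}
\begin{proof}
The $w_i$ generate $P$ as a Poisson algebra, so $\nu\le0$ on $P$. Hence $\nu_0*\nu\le0$. For $f\ne0$, the component of $\Delta f$ of degree zero in the second factor is $f\otimes1$. It has value $0$, which gives the opposite inequality.
\end{proof}

\section{Normality}\label{S:normal}

Translation by a vector supported on $V_\fr$ commutes with mutation and with all $r_i$. Translation by $-\sum_i\wt_i(\Lambda)e_i$ therefore identifies $T_\Lambda\otimes\M$ with $\M$. So in the proofs of Theorems~\ref{T:component} and~\ref{T:finite} we may take $\Lambda=0$. By \eqref{eq:tensor}, the crystal $\B(\infty)\otimes\M$ is upper seminormal and no $l_i$ vanishes on it. Its highest elements are the $u_\infty\otimes g$ with all $\rho_i(g)\le0$.

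\subsection{Comparing String Lengths}
A \emph{path} from $x$ is a word in the $r_i$ and $l_i$ such that, starting from $x$, each $r_i$ is applied at a point with $\rho_i>0$. Write $x\approx x'$ if $x$ and $x'$ have the same paths, and $\rho_i(\pi x)=\rho_i(\pi x')$ for all $i$ and all paths $\pi$. The letters of a path from $x\otimes y$ that act on the left factor form a path from $x$. Hence \eqref{eq:tensor} gives
\begin{equation}\label{eq:replace}
x\approx x',\quad\wt x=\wt x'\quad\Longrightarrow\quad x\otimes y\approx x'\otimes y.
\end{equation}
As a left tensor factor, $\nu_0$ stands for $(\nu_0,0)$.

\begin{lemma}\label{L:vacuum}
We have $u_\infty\approx\nu_0$.
\end{lemma}
\begin{proof}
Let $x$ be either element. Then $x\approx x\otimes b_i(0)$ for every $i$. For $u_\infty$ this follows from the strict embedding $\B(\infty)\to\B(\infty)\otimes\B_i$ that sends $u_\infty$ to $u_\infty\otimes b_i(0)$ \cite[Theorem~2.2.1]{K2}. For $\nu_0$ it follows from \eqref{eq:conv} and Lemma~\ref{L:absorb}. Put $y=\bigotimes_{i\in I}b_i(0)$ in a fixed order. By \eqref{eq:replace}, we get $x\approx x\otimes y^{\otimes N}$ for every $N$.

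We claim that a path of length $k<N$ changes only the last $k$ copies of $y$. Suppose this holds for the first $k-1$ steps. The factor $x$ and each of the first $N-k+1$ copies of $y$ then contribute $0$ to the maximum in \eqref{eq:tensor}. So $l_i$, which acts on the rightmost maximal factor, acts within the last $k$ copies. The same is true of $r_i$ when the maximum is positive. This proves the claim. It follows that paths of length less than $N$, and the values of $\rho_i$ along them, are computed in $y^{\otimes N}$ alone. They are therefore the same for both choices of $x$.
\end{proof}

\begin{lemma}\label{L:profile}
If $g\in\M$ and $\rho_i(g)\le0$ for all $i$, then $u_\infty\otimes g\approx u_\infty$.
\end{lemma}
\begin{proof}
Combine Lemmas~\ref{L:vacuum} and~\ref{L:absorb} with \eqref{eq:replace}, \eqref{eq:moment} and \eqref{eq:conv}:
\[u_\infty\otimes g\approx\nu_0\otimes\nu_g\approx\nu_0*\nu_g=\nu_0\approx u_\infty.\qedhere\]
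\end{proof}

\subsection{Components with a Highest Element}\label{ss:principal}
Lemma~\ref{L:profile} still allows the component of $u_\infty\otimes g$ to be a nontrivial covering of $\B(\infty)$. We exclude this by applying the lemma with more frozen vertices.

Fix a seed $t_0$. The \emph{principal extension} has a new frozen vertex $\hat u$ for each $u\in V_\mu$. At $t_0$ we put $b_{\hat uu}=-1$, $b_{u\hat u}=1$ and $d_{\hat u}=d_u$, and all other new entries are zero. Each $\hat u$ is optimized at $t_0$. Put $I^+=I\cup\{\hat u:u\in V_\mu\}$, and mark the objects of the extension by $+$. The matrix $C$ is a principal submatrix of $C^+$, so the $I$-component of $u_\infty^+$ is $\B(\infty)$. The projection $\M^+\to\M$ respects $r_i$ and $\rho_i$ for $i\in I$.

Let $b_u$ denote the $u$-th column of the matrix. The map \eqref{eq:trop} has the form $g\mapsto Eg+[g_k]_+b_k$. Here $E$ is an invertible linear map that carries the span of the mutable columns onto the span of the mutated ones. So the class of a tropical point modulo the mutable columns is transported linearly between seeds, and each $r_i$ adds a fixed class.

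\begin{lemma}\label{L:loop}
Let $x=u_\infty\otimes g$ be highest. If a path $\pi$ fixes $u_\infty$, then it fixes $x$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:profile}, $\pi x$ is highest, say $\pi x=u_\infty\otimes h$. Lift $g$ to the point $g^+$ whose new coordinates vanish at $t_0$. Then $u_\infty^+\otimes g^+$ is highest for $I^+$. Moreover, $\pi$ fixes $u_\infty^+$ and
$$\pi(u_\infty^+\otimes g^+)=u_\infty^+\otimes h^+$$
for a lift $h^+$ of $h$. Lemma~\ref{L:profile} for $I^+$ gives $\rho_{\hat u}(h^+)\le0$ for all $u$.

The word $\pi$ has total weight zero in $Q$, and so do its letters acting on the left factor. Hence the right factor receives $r_i$ and $l_i$ equally often. It follows that
$$h^+(t_0)=g^+(t_0)+\sum_{u\in V_\mu}\gamma_ub^+_u$$
for some integers $\gamma_u$. The coordinate $\hat u$ shows that $\gamma_u=-\rho_{\hat u}(h^+)\ge0$.

Now apply the same argument to $u_\infty\otimes h$ and the reverse path. The normalized lift of $h$ is $h^++\sum\gamma_ue_{\hat u}$, and the reverse path takes it to $g^++\sum\gamma_ue_{\hat u}$. Thus $\gamma_u\le0$. So $\gamma=0$ and $h=g$.
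\end{proof}

\begin{theorem}\label{T:component}
Every component of $\B(\infty)\otimes T_\Lambda\otimes\M$ that contains a highest element $x$ is isomorphic to $\B(\infty)$.
\end{theorem}
\begin{proof}
In both crystals, paths are reversible and connect any two elements of a component. By Lemmas~\ref{L:profile} and~\ref{L:loop}, the rule $\pi u_\infty\mapsto\pi x$ is a well-defined surjection onto the component of $x$. It commutes with the operators and preserves all $\rho_i$. A path that fixes $x$ takes $u_\infty$ to a highest element, which must be $u_\infty$. Hence the map is also injective.
\end{proof}

\subsection{Finite Type}
Adjoin to $P$ a Poisson-central variable $\zeta$ with $H_i\zeta=-2\zeta$ for all $i$. Define $F_i$ on $P[\zeta]$ by \eqref{eq:F}. Then $\partial_i\zeta=-\zeta$ and $F_i^2\zeta=0$.

\begin{lemma}\label{L:derSerre}
For $i\ne j$, we have $(\ad F_i)^{1-c_{ji}}F_j=0$ on $P[\zeta]$.
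\end{lemma}
\begin{proof}
Work in $P_i[\zeta]$, and write $w_j=\sum_{m=c_{ji}}^0w_{j,m}$ as a sum of $\partial_i$-eigenvectors. Then $F_j=\sum_mD_m$, where
$$D_m=\tfrac12w_{j,m}H_j+d_j\{w_{j,m},-\},\qquad[\partial_i,D_m]=mD_m.$$
The eigenvalue equation reads $d_i\{w_{j,m},w_i\}=(\frac12c_{ji}-m)w_iw_{j,m}$. Hence $D_mw_i=\phi_mw_i$ with $\phi_m=d_i^{-1}d_j(c_{ji}-m)w_{j,m}$. The derivation $D'_m=D_m-\phi_m\partial_i$ kills $w_i$, and
$$[F_i,w_i^kD'_m]=(k+m)w_i^{k+1}D'_m,\qquad[F_i,w_i^k\phi_m\partial_i]=(k+m-1)w_i^{k+1}\phi_m\partial_i.$$
Thus $(\ad F_i)^{1-m}$ kills $D'_m$, and $(\ad F_i)^{2-m}$ kills $\phi_m\partial_i$. Since $\phi_m=0$ for $m=c_{ji}$, the exponent $1-c_{ji}$ suffices in all cases.
\end{proof}

\begin{theorem}\label{T:finite}
If $C$ is of finite type, then $\B(\infty)\otimes T_\Lambda\otimes\M$ is a disjoint union of copies of $\B(\infty)$.
\end{theorem}
\begin{proof}
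By Theorem~\ref{T:component}, it suffices to bound the lengths of the paths from $b\otimes g$ that use only raising operators. Write $b=\pi u_\infty$. As in Lemma~\ref{L:profile}, we have $b\otimes g\approx(\pi\nu_0)*\nu_g[\wt b]$. So it suffices to bound such paths from a given $\nu\in\V^\circ$.

By Lemma~\ref{L:derSerre}, the $F_i$ define an action of the positive part $\mathfrak n_+$ of the semisimple Lie algebra of type $C^{\mathsf T}$. The space $Z=U(\mathfrak n_+)\zeta\subseteq P\zeta$ is a quotient of $U(\mathfrak n_+)/\sum_iU(\mathfrak n_+)F_i^2$. The latter is the simple module whose lowest weight has all coordinates $-1$ \cite[Corollary~10.4]{Kac}. Hence $Z$ is finite-dimensional.

Extend $\nu$ to $P[\zeta]$, homogeneously in $\zeta$, with any finite value on $\zeta$. The formulas of Lemma~\ref{L:raise} apply to such extensions, and each $r_i$ increases the value on $\zeta$ by one.

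Let $f\in Z$. Since $F_i$ raises degrees, it is nilpotent on $Z$. By \eqref{eq:power}, only eigencomponents $f_{-k}$ with $k\ge0$ occur, and $(F_i^kf)_0=(-1)^kk!\,w_i^kf_{-k}$. If $\rho_i(\nu)\ge1$, we get $\nu(f_{-k})+k\le\nu(F_i^kf)$. Therefore
$$\max_Zr_i\nu\le\max_Z\nu<\infty.$$
As $\zeta\in Z$, a raising path from $\nu$ has length at most $\max_Z\nu-\nu(\zeta)$.
\end{proof}

\subsection{Closed Subsets and the Weyl Group}

\begin{corollary}\label{C:closed}
Let $\B\subseteq\M$ be closed.
\begin{enumerate}
\item A component of $\B$ with a highest element is isomorphic to a subset of $\B(\infty)$ stable under raising, so its highest element is unique. In finite type every component has a highest element.
\item Suppose that $\B$ is seminormal and $\Lambda$ is dominant. The component of a highest element of weight $\Lambda'$ in $\B(\Lambda)\otimes\B$ is isomorphic to $\B(\Lambda')$. Moreover, $\B$ is normal.
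\end{enumerate}
\end{corollary}
\begin{proof}
(1). By \eqref{eq:tensor}, the injection $g\mapsto u_\infty\otimes g$ preserves $\rho_i$ on $\B$ and commutes with raising. Apply Theorems~\ref{T:component} and~\ref{T:finite}.

(2). The crystal $\B(\Lambda)$ embeds in $\B(\infty)\otimes T_\Lambda$ compatibly with $r_i$, $\rho_i$ and $\wt$ \cite{K1}. Hence $\B(\Lambda)\otimes\B$ is a seminormal subset of $\B(\infty)\otimes T_\Lambda\otimes\M$ stable under raising. By Theorem~\ref{T:component}, the given component is a seminormal subset of $\B(\infty)\otimes T_{\Lambda'}$ stable under raising. Any such nonempty subset consists of exactly the elements reached from the top by steps $l_i$ made at points with $\lambda_i>0$. So it equals $\B(\Lambda')$. For normality, replace $I$ by a finite-type subset, take $\Lambda=0$, and use (1).
\end{proof}

By Section~\ref{ss:QP}, part (1) applies to the crystals of \cite[Theorem~5.15]{F}, and part (2) to those of \cite[Theorem~5.18]{F}.

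\begin{corollary}\label{C:Weyl}
For any weight map on $\M$, the maps $s_i(g)=l_i^{\wt_i(g)}g$ define an action of the Weyl group of $C$.
\end{corollary}
\begin{proof}
Each $s_i$ is an involution that reflects weights. To check a braid relation, we may assume that $I=\{i,j\}$ is of finite type, with $s_is_j$ of order $m$ in the Weyl group. Conjugation by $s_i$ or $s_j$ inverts $(s_is_j)^m$. So it suffices to show that this map fixes each point $g$ of dominant weight. On such a point, the two sides of the braid relation act by words $\pi,\pi'$ in the lowering operators that depend only on $\wt g$.

These two words agree on every $b\in\B(\infty)$. Indeed, $\B(\infty)\otimes T_{\wt g-\wt b}\otimes\B(-\infty)$ is normal, so its string reflections satisfy the braid relations \cite[Theorems~3.1.1 and~7.2.2]{K3}. Apply them to $b\otimes t_{\wt g-\wt b}\otimes u_{-\infty}$. By \eqref{eq:tensor}, all letters of $\pi$ and $\pi'$ act on the first factor, so $\pi b=\pi'b$.

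Choose $\Lambda$ so negative that all letters of $\pi$ and $\pi'$ act on the last factor of $u_\infty\otimes t_\Lambda\otimes g$. By Theorem~\ref{T:finite}, this element lies in a copy of $\B(\infty)$. Hence $\pi g=\pi'g$.
\end{proof}

\section{Regular Theta Functions}\label{S:theta}

\subsection{Formal Theta Functions}
We pass to the principal extension of Section~\ref{ss:principal} and drop the superscript $+$. The mutable columns $b_u$ are now linearly independent. In a seed with cluster $x$, put $y_u=x^{b_u}$ and complete the Laurent ring along the $y_u$. Broken lines in the cluster scattering diagram define series
$$\vartheta_g=x^g\sum_{\gamma\ge0}a_{g,\gamma}y^\gamma,\qquad a_{g,0}=1,\quad a_{g,\gamma}\in\Z_{\ge0}.$$
For a frozen vertex $j$, let $\ord_jf$ be the infimum of the exponents of $x_j$ in $f$. We use the following known facts.
\begin{enumerate}
\item[(T1)] The $\vartheta_g$ form a topological basis with nonnegative structure constants. If the mutable coordinates of $g$ are nonnegative, then $\vartheta_g=x^g$ \cite[Propositions~3.8 and~6.4]{GHKK}.
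\item[(T2)] Wall-crossing transports each $\vartheta_g$ to a series with nonnegative coefficients at any generic point of the diagram. The coefficient of $\vartheta_h$ in $f$ equals the coefficient of $x^h$ in the transport of $f$ to a generic point sufficiently near $h$ \cite[Theorems~1.13 and~3.5, and the proof of Proposition~6.4]{GHKK}.
\item[(T3)] If $f=\sum_ha_h\vartheta_h$ and $\inf_{a_h\ne0}\ord_j\vartheta_h$ is finite, then this infimum equals $\ord_jf$ \cite[Theorem~1.1(1)]{CMMM}.
\end{enumerate}

The order $\ord_j\vartheta_g$ is independent of the seed. Indeed, group the terms of $\vartheta_g$ according to $(\gamma_u)_{u\ne k}$. By \cite[Theorem~3.5 and Proposition~3.6]{GHKK}, the exchange relation at $k$ carries these groups to the corresponding groups in the adjacent seed. The exchange binomial is not divisible by $x_j$, so the orders are preserved.

We call $g$ \emph{regular} if $\ord_j\vartheta_g\ge0$ for all frozen vertices $j$ of the original matrix. A translation in the added coordinates multiplies $\vartheta_g$ by a monomial in the added variables. So regularity is a property of tropical points of the original matrix.

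\subsection{Stability under Raising}
In the seed $t_i$, put $X=x^{\xi_i}$, and let $R_i=Xx_i\,\partial/\partial x_i$ be the boundary derivation of \cite{F,FL}. When a reddening sequence exists, the formula below is Fei's perfectness theorem recalled in the introduction. The first step of our proof is a freezing argument in the sense of \cite{Q}. The second step controls infinite expansions by writing $R_i$ through a Poisson bracket; a quantum counterpart of this expression appears in \cite{FL}.

\begin{theorem}\label{T:theta}
The regular tropical points form a closed subset. More precisely, if $g$ is regular, then $n=\rho_i(g)\ge0$. If $n>0$, then in the seed $t_i$
$$R_i\vartheta_g=n\,\vartheta_{r_ig}+\sum_{\rho_i(h)<n-1}a_h\vartheta_h,$$
and every label occurring on the right is regular.
\end{theorem}
\begin{proof}
The monomial $x^g$ occurs in $\vartheta_g$, so $n=g_i\ge0$. Assume that $n>0$, and let $J=\{u\in V_\mu:b_{iu}<0\}$. This is also the mutable support of $\xi_i$. The terms of $\vartheta_g$ with $\gamma|_J=0$ have $x_i$-degree $n$, and all others have smaller degree.

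Modulo the $y_u$ with $u\in J$, the scattering diagram is generated by the initial walls of the mutable vertices outside $J$. This diagram is invariant under translation along $\xi_i$, and its wall-crossings fix $X$. Adding $\xi_i$ to all exponents therefore matches its broken lines for $g$ with those for $g+\xi_i$. So $a_{g+\xi_i,\gamma}=a_{g,\gamma}$ whenever $\gamma|_J=0$. Thus $R_i\vartheta_g-n\vartheta_{r_ig}$ has $x_i$-degree at most $n-2$. No $y_u$ has positive $x_i$-degree, so every label in the theta expansion of this difference has $\rho_i\le n-2$. This proves the formula.

Since the $b_u$ are independent, there is a rational skew form $\Omega$ with $\Omega(m,b_u)=d_um_u$ for all $m$ and all mutable $u$. Wall-crossings are Hamiltonian for the bracket $\{x^m,x^{m'}\}=\Omega(m,m')x^{m+m'}$, so they preserve it. We have $\Omega(\xi_i,b_u)=d_ub_{ui}=-d_ib_{iu}$. Comparing terms gives
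$$R_i\vartheta_g=\bigl(n+d_i^{-1}\Omega(\xi_i,g)\bigr)X\vartheta_g-d_i^{-1}\{X,\vartheta_g\}.$$

Note that $X=\vartheta_{\xi_i}$ by (T1). Suppose that $\vartheta_h$ does not occur in $X\vartheta_g$, and transport both factors to a point near $h$. By (T2), no two of their monomials have product $x^h$. So $\vartheta_h$ does not occur in $\{X,\vartheta_g\}$ either.

Thus every $\vartheta_h$ occurring in $R_i\vartheta_g$ occurs in $X\vartheta_g$. Let $j$ be an original frozen vertex. Positivity gives $\ord_j\vartheta_h\ge\ord_j(X\vartheta_g)\ge-1$. We may therefore apply (T3), and we obtain
\[\ord_j\vartheta_h\ge\ord_j(R_i\vartheta_g)\ge0.\qedhere\]
\end{proof}

\section{Examples}\label{S:ex}

\begin{example}[Rank two over any mutable part]
Take any mutable matrix and two seeds $t$ and $t'=\mu_ut$. Attach a frozen vertex $1$ whose only mutable neighbor at $t$ is $u$, with $b_{1u}=-m$ and $b_{u1}=p$. Attach a frozen vertex $2$ in the same way at $t'$, with $b_{2u}=-n$ and $b_{u2}=q$. Here $m,n,p,q$ are arbitrary positive integers. One mutation gives $c_{12}=-mq$ and $c_{21}=-np$.

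For $mnpq\le3$, every component of the crystal of regular points embeds in $\B(\infty)$ of type $A_2$, $B_2$ or $G_2$. The mutable part may be, for instance, the Markov quiver, which has no reddening sequence.
\end{example}

\begin{example}[A highest element is needed]
Take one mutable vertex $u$ and $I=\{1,2,3,4\}$, with all $d_v=1$, $b_{1u}=b_{3u}=-1$ and $b_{2u}=b_{4u}=1$. This is the seed of $\operatorname{Gr}(2,4)$, and $C$ has type $\widetilde A_3$. The regular points contain the cycle
$$e_u\xrightarrow{\,r_2\,}e_4\xrightarrow{\,r_4\,}e_1+e_3-e_u\xrightarrow{\,r_1\,}e_3\xrightarrow{\,r_3\,}e_u.$$
So their component does not embed in $\B(\infty)$. Theorem~\ref{T:component} still applies to each of its points $g$, since $u_\infty\otimes t_\Lambda\otimes g$ is highest as soon as $\wt_i(\Lambda)\ge\rho_i(g)$ for all $i$.
\end{example}

\begin{remark}[The Cartan matrix is forced]
It is observed in \cite[Remark~5.17]{F} that the proof of upper seminormality does not explain the choice of Cartan matrix. Theorem~\ref{intro:main} does. Let $\mathbf 0$ be the zero tropical point, and let $j\ne i$. By Lemma~\ref{L:indep}, $\rho_j(l_i^n\mathbf0)\ge0$ for $n\ge0$. So all letters of $l_jl_i^n$ act on the right factor of $u_\infty\otimes\mathbf0$. In $\B(\infty)$ we have $\rho_i(l_jl_i^nu_\infty)=[n+c_{ij}]_+$. The theorem therefore forces
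$$c_{ij}=\rho_i(l_jl_i^n\mathbf0)-n\qquad(n\gg0).$$
Hence $C$ is the only Cartan matrix for which it holds.
\end{remark}

\end{document}
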